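\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\title[Ska{\l}ba parametrizations]{Nonexistence of Ska{\l}ba parametrizations for very general hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $y^2=f(x)$ be a very general hyperelliptic curve of genus $g$. We show that $f(x_1)\cdots f(x_n)$ is never a square when $x_1,\dots,x_n$ are distinct nonconstant rational functions and $1\le n\leq g$. Thus the method of Ska{\l}ba, Shallue and van de Woestijne for constructing points on elliptic curves, which uses such a square with $n=3$, does not extend to general hyperelliptic curves of any genus $g\geq 3$. No fixed number of factors works in all genera. The proof rests on a sharp lower bound for the number of points at which at least one of $n$ given functions takes a value in a very general finite set.
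\end{abstract}

\maketitle

\section{Introduction}

Points on a curve $y^2=f(x)$ over a finite field are easy to find by random sampling, but much harder to write down by a formula. Ska{\l}ba \cite{Skalba} approached this problem through the threefold
\begin{equation}\label{eqn:threefold}
u^2=f(x_1)f(x_2)f(x_3).
\end{equation}
In a finite field a product of three nonsquares is a nonsquare. So one of the three coordinates $x_i$ of any point of \eqref{eqn:threefold} lifts to the curve, and a rational curve on \eqref{eqn:threefold} turns a free parameter into a supply of points.

When $f$ is a cubic, such rational curves were found by Ska{\l}ba and by Shallue and van de Woestijne \cite{SW}. They gave the first deterministic polynomial time construction of points on arbitrary elliptic curves over finite fields, and variants of them are now standard in cryptography \cite{RFC}. Ulas \cite{Ulas} found rational curves on \eqref{eqn:threefold} for the trinomials $x^d+ax+b$ and $x^d+ax^2+bx$ of every degree. Whether the method extends to all hyperelliptic curves of a given genus $g\geq2$ has, to our knowledge, remained open. In this range the threefold is of general type, so Lang's conjecture predicts that its rational curves are not dense. That prediction does not decide the question, because one suitable curve is enough.

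We answer the question negatively for every $g\geq 3$, with no restriction on the degree of the rational curve. The result also covers products with more factors:

\begin{thm}\label{thm:main}
Let $f\in\CC[x]$ be a very general polynomial of degree $2g+1$ or $2g+2$, and let $1\leq n\leq g$. If $x_1,\dots,x_n\in\CC(t)$ are distinct and nonconstant, then $f(x_1)\cdots f(x_n)$ is not a square in $\CC(t)$.

In particular, if $g\geq 3$, then along every rational curve on the threefold \eqref{eqn:threefold}, either $u=0$, or two of the $x_i$ agree and the third is constant.
\end{thm}

A square product with $2g+2$ factors always exists (Example~\ref{exmp:many-factors}), so the least possible number of factors lies between $g+1$ and $2g+2$. We do not determine it exactly, and the case $g=2$, $n=3$ remains open. We do show that the obstruction persists over finite fields for functions of bounded degree (Corollary~\ref{cor:finite-fields}). For $g\geq5$, we also show that no rational formula in the roots of a generic monic $f$ produces even one point of \eqref{eqn:threefold} with $u\neq0$ (Theorem~\ref{thm:no-formula}).

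The closest earlier result is due to Lazarsfeld and Martin \cite{LM}. Answering a question of Rhyd, they proved that the square of a very general hyperelliptic curve contains no unexpected hyperelliptic curves. This amounts to the case $n=2$ of Theorem~\ref{thm:main}. There are also constructions of points on curves of higher genus that use radicals or extra symmetries \cite{KLR,FT,CL}. Our results do not restrict constructions by radicals.

The proof belongs to the variational method of Clemens, Ein and Voisin \cite{Clemens,Ein,Voisin}, in the logarithmic form developed by Chen \cite{Chen} and by Pacienza and Rousseau \cite{PR}. A square product forces a curve to have even contact with a divisor, while a hyperbolicity inequality forces a transverse intersection. These two conditions were played against each other for plane curves in \cite{RR} and \cite[Proposition 4.1]{DJR}. Here the divisor is the grid $\prod f(x_i)=0$ in $(\PP^1)^n$. It is special even among grids, since the same points occur on every factor, and we prove the required inequality directly.

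Section~\ref{sec:squares} translates the problem into a parity condition on a divisor. Section~\ref{sec:preimages} proves the inequality and shows that it is sharp. Section~\ref{sec:transverse} deduces Theorem~\ref{thm:main} and its two arithmetic consequences.

The ground field is $\CC$ unless another is named. A set $T\subset\PP^1(\CC)$ of $m\geq3$ points is \defi{very general} if some automorphism of $\PP^1$ carries it to a set of $m$ complex numbers that are algebraically independent over $\QQ$. A polynomial of degree $d$ is \defi{very general} if it has $d$ roots that are algebraically independent over $\QQ$. Each condition holds outside a countable union of proper closed subsets of the parameter space.

\subsection{AI disclosure}
This paper, including its proofs, was written by an AI system.

\section{Square products}\label{sec:squares}

We begin by expressing the equation $u^2=\prod f(x_i)$ in terms of the branch points of the hyperelliptic curve.

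\begin{defn}
Let $f$ be a squarefree polynomial of degree $d\in\{2g+1,2g+2\}$, where $g\geq1$. Its \defi{branch set} $T_f\subset\PP^1$ consists of the roots of $f$, together with $\infty$ if $d$ is odd. Thus $T_f$ has $2g+2$ elements.

Let $T\subset\PP^1$ be a finite set, viewed as a reduced divisor, and let $x_1,\dots,x_n$ be nonconstant rational functions on a smooth connected projective curve $\Gamma$. Their \defi{contact divisor} with $T$ and their \defi{total degree} are
\[
D=\sum_{i=1}^n x_i^*T,\qquad E=\sum_{i=1}^n\deg x_i .
\]
\end{defn}

If $f$ is very general, then so is $T_f$. This is clear for even $d$. For odd $d$, apply $x\mapsto\beta+1/(x-\alpha)$, where $\alpha$ and $\beta$ are algebraically independent over the field generated by the roots.

\begin{prop}\label{prop:parity}
Let $D$ be the contact divisor of $x_1,\dots,x_n$ with $T_f$. If $\prod f(x_i)$ is a square in $\CC(\Gamma)$, then every coefficient of $D$ is even. The converse holds when $\Gamma=\PP^1$.
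\end{prop}

\begin{proof}
For either parity of $d$ we have $\divi f=T_f-(2g+2)\infty$ on $\PP^1$. Hence
\[
\divi\prod_{i=1}^n f(x_i)=D-(2g+2)\sum_{i=1}^n x_i^*\infty .
\]
The divisor of a square is even, and on $\PP^1$ a function with even divisor is a square.
\end{proof}

Since $\deg D=(2g+2)E$, we obtain the following.

\begin{cor}\label{cor:half}
If $\prod f(x_i)$ is a square in $\CC(\Gamma)$, then the support of $D$ has at most $(g+1)E$ points.
\end{cor}

Some bound on the number of factors is needed in Theorem~\ref{thm:main}.

\begin{exmp}\label{exmp:many-factors}
Let $f=\prod_{a=1}^d(x-\tau_a)$ be squarefree. The classical factorization of the resultant of $f(x)$ and $f(t-x)$ reads
\[
\prod_{a=1}^d f(t-\tau_a)=2^d f(t/2)\prod_{a<b}(t-\tau_a-\tau_b)^2 .
\]
So the $d+1$ distinct functions $t-\tau_1,\dots,t-\tau_d,t/2$ give a square product. The contact divisor does not change when one automorphism of $\PP^1$ is applied to the branch set and to all the functions. We may therefore arrange that $\infty$ is, or is not, a branch point. By Proposition~\ref{prop:parity}, every squarefree polynomial of degree $2g+1$ or $2g+2$ has a square product with $2g+2$ distinct nonconstant arguments, and another with $2g+3$.
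\end{exmp}

\section{Preimages of a very general finite set}\label{sec:preimages}

The aim of this section is a lower bound for the support of the contact divisor. A point of $\Gamma$ is counted only once, however many of the functions send it into $T$.

\begin{prop}\label{prop:bound}
Let $T\subset\PP^1$ be a very general set of $m$ points. Let $x_1,\dots,x_n$ be distinct nonconstant rational functions of total degree $E$ on a smooth connected projective curve $\Gamma$ of genus $\gamma$, where $n\geq1$. Put $S=\bigcup_i x_i^{-1}(T)$. Then
\[
2\gamma-2+\#S\;\geq\;(m-n-1)E .
\]
\end{prop}

For $n=1$ this follows from the Riemann--Hurwitz formula. In general we will construct a nonzero differential on $\Gamma$ with at most simple poles along $S$ and with many zeros. Following Manin \cite{Manin}, we vary $T$ by means of derivations of the field of constants, which avoids putting $\Gamma$ in a family.

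Write $L=\CC(\Gamma)$. Because the characteristic is zero, every derivation of $\CC$ extends to a derivation of $L$. Given $\eta\in\Omega_{L/\QQ}$ and a derivation $\delta$ of $L$, we write $\eta(\delta)\in L$ for their pairing. For $h\in L^*$ we put $\dlog h=dh/h\in\Omega_{L/\QQ}$, so that $(\dlog h)(\delta)=\delta(h)/h$. For nonconstant $w\in L$, let $d/dw$ be the $\CC$-linear derivation of $L$ that sends $w$ to $1$. Every $\CC$-linear derivation of $L$ is an $L$-multiple of it.

\begin{lem}\label{lem:log}
Let $S\subset\Gamma$ be finite. Let $\eta_1,\dots,\eta_n$ be $\CC$-linear combinations of forms $\dlog h$, where each $h$ has all its zeros and poles in $S$. Let $\delta_1,\dots,\delta_{n-1}$ be derivations of $L$ that map $\CC$ into $\CC$. Then the rational differential
\[
\omega=\det\Big(\eta_i(d/dw),\ \eta_i(\delta_1),\ \dots,\ \eta_i(\delta_{n-1})\Big)_{1\leq i\leq n}\,dw
\]
on $\Gamma$ is independent of $w$ and lies in $H^0(\Gamma,K_\Gamma+S)$.
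\end{lem}

\begin{proof}
Independence of $w$ is the chain rule. Moreover, adding an $L$-multiple of $d/dw$ to some $\delta_l$ adds a multiple of the first column to another column, so it does not change $\omega$. To study $\omega$ at a point $p$, we may thus assume that $w$ is a uniformizer at $p$ and that $\delta_l(w)=0$ for every $l$.

Embed $L$ in $\CC((w))$ by expansion at $p$. Applying $\delta_l|_\CC$ to each coefficient of a Laurent series defines a derivation of $\CC((w))$. It agrees with $\delta_l$ on $\CC(w)$, and hence on the finite separable extension $L$. Now write $h=w^rv$ with $v\in\CC[[w]]^*$. Then
\[
\frac{\delta_l(h)}{h}=\frac{\delta_l(v)}{v}\in\CC[[w]],
\qquad
\frac1h\frac{dh}{dw}\in\frac rw+\CC[[w]] .
\]
So all columns but the first are regular at $p$. The first has at most a simple pole, and it is regular if $p\notin S$.
\end{proof}

Return to the setting of Proposition~\ref{prop:bound}. After applying an automorphism of $\PP^1$ to $T$ and to all the $x_i$, we may assume that $T=\{\tau_1,\dots,\tau_m\}\subset\CC$ is algebraically independent over $\QQ$. Extending $T$ to a transcendence basis of $\CC$, we find derivations $\partial_1,\dots,\partial_m$ of $\CC$ with $\partial_a(\tau_a)=1$ and $\partial_a(\tau_b)=0$ for $b\neq a$. Fix an extension of each $\partial_a$ to $L$. For $z\in\CC\setminus T$, define a derivation $\delta_z$ of $L$ and a vector $s(z)\in L^n$ by
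\[
\delta_z=\sum_{a=1}^m\frac{1}{\tau_a-z}\,\partial_a,
\qquad
s_i(z)=\delta_z(x_i)+\frac1{z-x_i}.
\]
The derivation $\delta_z$ moves $T$ along a vector field with a simple pole at $z$. It is a Schiffer variation, a familiar tool in the infinitesimal study of cycles on very general curves (see, e.g., \cite{CP}).

\begin{lem}\label{lem:span}
The vectors $s(z)$, for $z\in\CC\setminus T$, span $L^n$ over $L$.
\end{lem}

\begin{proof}
Suppose that $\lambda_1,\dots,\lambda_n\in L$ satisfy $\sum_i\lambda_is_i(z)=0$ for all such $z$. The rational function
\[
\sum_{i=1}^n\lambda_i\left(\sum_{a=1}^m\frac{\partial_a(x_i)}{\tau_a-Z}+\frac1{Z-x_i}\right)\in L(Z)
\]
then has infinitely many zeros, so it vanishes identically. The $x_i$ are distinct and nonconstant, so $x_1,\dots,x_n,\tau_1,\dots,\tau_m$ are distinct elements of $L$. The residue at $Z=x_i$ is therefore $\lambda_i$, and $\lambda_i=0$.
\end{proof}

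\begin{proof}[Proof of Proposition~\ref{prop:bound}]
Put $k=m-n-1$. Since $\#S\geq m\geq3$, the inequality is clear when $k<0$. Assume that $k\geq0$.

Fix a nonconstant $w\in L$. The vector $x'=(dx_i/dw)_i$ is nonzero. By Lemma~\ref{lem:span}, we can choose $z_1,\dots,z_{n-1}\in\CC\setminus T$ such that
\[
W=\det\big(x',s(z_1),\dots,s(z_{n-1})\big)\neq0 .
\]
Let $Q\in\CC[X]$ be any polynomial of degree at most $k$, and set
\[
P(X)=Q(X)\prod_{l=1}^{n-1}(X-z_l),\qquad R(X)=\prod_{a=1}^m(X-\tau_a).
\]
As $\deg P\leq m-2$, there are $c_a\in\CC$ with
\[
\frac{P(X)}{R(X)}=\sum_{a=1}^m\frac{c_a}{X-\tau_a},\qquad\sum_{a=1}^mc_a=0 .
\]
Define
\[
\eta_i=\sum_{a=1}^m c_a\dlog(x_i-\tau_a)=\sum_{a=1}^{m-1}c_a\dlog\frac{x_i-\tau_a}{x_i-\tau_m}.
\]
The second expression shows that the $\eta_i$ satisfy the hypothesis of Lemma~\ref{lem:log}. The first gives
\begin{equation}\label{eqn:first-column}
\eta_i(d/dw)=\frac{P(x_i)}{R(x_i)}\,\frac{dx_i}{dw}.
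\end{equation}
For $z\in\{z_1,\dots,z_{n-1}\}$ it also gives
\begin{equation}\label{eqn:other-columns}
\begin{split}
\eta_i(\delta_z)
&=\sum_{a}\frac{c_a}{x_i-\tau_a}\left(\delta_z(x_i)-\frac1{\tau_a-z}\right)\\
&=\frac{P(x_i)}{R(x_i)}\,\delta_z(x_i)-\frac1{x_i-z}\sum_a\left(\frac{c_a}{x_i-\tau_a}-\frac{c_a}{z-\tau_a}\right)\\
&=\frac{P(x_i)}{R(x_i)}\,s_i(z).
\end{split}
\end{equation}
The last equality holds because $\sum_a c_a/(z-\tau_a)=P(z)/R(z)=0$.

Apply Lemma~\ref{lem:log} with the derivations $\delta_{z_1},\dots,\delta_{z_{n-1}}$. By \eqref{eqn:first-column} and \eqref{eqn:other-columns}, the $i$th row of the determinant has the common factor $P(x_i)/R(x_i)$. Thus
\[
\omega_Q=\left(\prod_{i=1}^n\frac{P(x_i)}{R(x_i)}\right)W\,dw\ \in\ H^0(\Gamma,K_\Gamma+S).
\]
Since $W$ does not depend on $Q$, we have $\omega_Q=Q(x_1)\cdots Q(x_n)\,\omega_1$, where $\omega_1\neq0$ is the differential obtained from $Q=1$. The divisor $M=\divi\omega_1+S$ is effective of degree $2\gamma-2+\#S$.

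Let $B=\sum_ix_i^*\infty$. Choose $\lambda\in\CC$ that is not a value of any $x_i$ on the support of $B$. Then $A=\sum_ix_i^*\lambda$ is disjoint from $B$. Taking $Q=(X-\lambda)^k$ shows that
\[
M+kA-kB=\divi\omega_Q+S\geq0 .
\]
Since $M\geq0$ and $A$ is disjoint from $B$, it follows that $M\geq kB$. Taking degrees gives $2\gamma-2+\#S\geq kE$.
\end{proof}

The next example attains equality in Proposition~\ref{prop:bound} for every even $m\geq4$ and every $n\leq m/2$.

\begin{exmp}\label{exmp:sharp}
Let $m=2r$ with $r\geq2$, let $1\leq n\leq r$, and let $\tau_1,\dots,\tau_{2r}$ be algebraically independent. Consider the map
\[
\varphi(x)=\frac{(x-\tau_1)\cdots(x-\tau_r)}{(x-\tau_{r+1})\cdots(x-\tau_{2r})}.
\]
Up to a scalar, $\varphi$ is a generic rational function of degree $r$. It therefore has $2r-2$ simple branch points, none equal to $0$ or $\infty$, and its monodromy group is the full symmetric group. Let $\Gamma$ be the smooth projective model of the curve of ordered $n$-tuples $(x_1,\dots,x_n)$ of distinct points in a fiber of $\varphi$. Then $\Gamma$ is connected, and it has degree $N=r!/(r-n)!$ over the target of $\varphi$.

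Each $x_i$ has degree $N/r$, so $E=nN/r$. The set $S$ is the union of the fibers over $0$ and $\infty$, so $\#S=2N$. The number of $n$-tuples moved by a transposition is
\[
N\left(1-\frac{(r-n)(r-n-1)}{r(r-1)}\right)=N\,\frac{n(2r-n-1)}{r(r-1)} .
\]
The Riemann--Hurwitz formula now gives
\[
2\gamma-2+\#S=\frac{2r-2}{2}\cdot N\,\frac{n(2r-n-1)}{r(r-1)}=(m-n-1)E .
\]
\end{exmp}

\begin{rem}
Proposition~\ref{prop:bound} fails for special sets. If $T$ is the set of $m$th roots of unity and the $x_i$ are distinct multiples of $t$ by elements of $T$, then $\#S=m$. This violates the inequality when, for instance, $n=2$ and $m\geq5$. Similarly, the trinomials of \cite{Ulas} show that Theorem~\ref{thm:main} needs a generality hypothesis in every genus.
\end{rem}

\section{Transverse points and their consequences}\label{sec:transverse}

Comparing Proposition~\ref{prop:bound} with Corollary~\ref{cor:half} shows that a curve of small genus must meet the grid transversely somewhere, and so cannot carry a square product.

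\begin{prop}\label{prop:genus}
Let $f$ be a very general polynomial of degree $2g+1$ or $2g+2$. Let $x_1,\dots,x_n$ be distinct nonconstant rational functions of total degree $E$ on a smooth connected projective curve $\Gamma$ of genus $\gamma$, where $n\geq1$. If $\prod f(x_i)$ is a square in $\CC(\Gamma)$, then
\[
2\gamma-2\geq(g-n)E .
\]
\end{prop}

\begin{proof}
Let $S$ be the support of the contact divisor with $T_f$. Corollary~\ref{cor:half} gives $\#S\leq(g+1)E$. By Proposition~\ref{prop:bound} with $m=2g+2$,
\[
2\gamma-2\geq(2g+1-n)E-(g+1)E=(g-n)E .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\Gamma=\PP^1$ and $n\leq g$, the conclusion of Proposition~\ref{prop:genus} would read $-2\geq(g-n)E\geq0$. This proves the first assertion.

Now let $g\geq3$, and parametrize a rational curve on \eqref{eqn:threefold} along which $u$ is not identically zero. Removing a constant coordinate, or two equal coordinates, leaves the product $\prod f(x_i)$ a square. By the first assertion, no coordinate can remain after all such removals. The $x_i$ are not all constant, so two of them are equal and the third is constant.
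\end{proof}

\begin{rem}
Let $n<g$, and consider an integral curve of geometric genus $\gamma$ on the variety $u^2=\prod_{i=1}^nf(x_i)$. Suppose that it lies neither in $\{u=0\}$ nor in a diagonal $\{x_i=x_j\}$. Applying Proposition~\ref{prop:genus} to its nonconstant coordinates gives $2\gamma-2\geq(g-n)\sum\deg x_i$. So for very general $f$ this variety is algebraically hyperbolic outside these divisors. In particular, they contain all of its rational and elliptic curves.
\end{rem}

\subsection{Finite fields}

Suppose that we try to construct a point of $y^2=f(x)$ over $\FF_q$ by testing the candidates $x_1(t),\dots,x_n(t)$. For most $f$, and candidates of bounded degree, this fails as often as testing $n$ random elements.

\begin{cor}\label{cor:finite-fields}
Fix $d\in\{2g+1,2g+2\}$ and $e\geq1$. There is a nonzero polynomial $\Phi\in\ZZ[a_0,\dots,a_d]$ with the following property. Let $q$ be odd, and let $f=\sum a_jx^j\in\FF_q[x]$ satisfy $\Phi(a_0,\dots,a_d)\neq0$. Let $1\leq n\leq g$, and let $x_1,\dots,x_n\in\FF_q(t)$ be distinct and nonconstant of degree at most $e$. Then
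\[
\#\{t\in\FF_q: f(x_1(t)),\dots,f(x_n(t))\text{ are defined and are nonsquares}\}=\frac q{2^n}+O(\sqrt q),
\]
where the implied constant depends only on $d$ and $e$.
\end{cor}

\begin{proof}
Fix $1\leq r\leq g$ and integers $e_1,\dots,e_r$ between $1$ and $e$. Let $Y$ be the scheme of finite type over $\ZZ$ that parametrizes the following data:
\begin{itemize}
\item the coefficients $a_0,\dots,a_d$ of a polynomial $f$;
\item for $1\leq i\leq r$, binary forms $A_i,B_i$ of degree $e_i$ with nonzero resultant, such that $A_iB_j\neq A_jB_i$ for $i\neq j$;
\item a binary form $U$ of degree $(g+1)\sum e_i$ with $U^2=\prod_iB_i^{2g+2}f(A_i/B_i)$.
\end{itemize}
The image of the coefficient map $Y\to\mathbb A^{d+1}_\ZZ$ does not contain the generic point. Indeed, the residue field of a point of $Y$ above it would embed in $\CC$. This would give a counterexample to Theorem~\ref{thm:main}, since a polynomial with algebraically independent coefficients is very general. By Chevalley's theorem the image is constructible, so some nonzero integer polynomial vanishes on it. Let $\Phi$ be $a_d$ times the product of these polynomials over the finitely many choices of $r,e_1,\dots,e_r$.

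If $\Phi(a_0,\dots,a_d)\neq0$, then for every nonempty $I\subset\{1,\dots,n\}$ the function $F_I=\prod_{i\in I}f(x_i)$ is not a square in $\overline{\FF}_q(t)$. Let $\chi$ be the quadratic character of $\FF_q$. Weil's bound \cite[Theorem 5.41]{LN} states that $|\sum_t\chi(G(t))|\leq(\deg G-1)\sqrt q$ for every $G\in\FF_q[t]$ that is not a square in $\overline{\FF}_q[t]$. Multiplying $F_I$ by the square of its denominator, we get $\sum_t\chi(F_I(t))=O(\sqrt q)$. Here and below, the sum omits the $O(1)$ values of $t$ at which some $f(x_i)$ has a zero or a pole. The required count is
\[
2^{-n}\sum_t\prod_{i=1}^n\big(1-\chi(f(x_i(t)))\big),
\]
and expanding the product gives the result.
\end{proof}

In all but finitely many characteristics $\Phi$ remains nonzero, and it then excludes only a proportion $O(1/q)$ of the polynomials $f$.

\subsection{Formulas for a single point}

To find one point of $y^2=f(x)$, it would be enough to have one point of \eqref{eqn:threefold} given by rational functions of the coefficients of $f$. We rule this out in large genus, even if the formula may use the roots of $f$ and further parameters. The idea is to let one of the roots play the role of $t$.

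\begin{thm}\label{thm:no-formula}
Let $K_0$ be a field of characteristic zero and let $d\in\{2g+1,2g+2\}$. Let $K=K_0(\tau_1,\dots,\tau_d)$ be the field of rational functions in $d$ variables, and put $f=\prod_a(x-\tau_a)$. If $1\leq n\leq g-2$ and $x_1,\dots,x_n\in K$ are distinct, then $\prod f(x_i)$ is not a nonzero square in $K$. In particular, for $g\geq5$ every $K$-point of \eqref{eqn:threefold} has $u=0$.
\end{thm}

\begin{proof}
Suppose that the product is a nonzero square. We may assume that $K_0$ is finitely generated over $\QQ$. If all the $x_i$ lay in $K_0$, the product would be a nonconstant squarefree polynomial in the $\tau_a$. So after renumbering, $x_1,\dots,x_r$ depend on $t=\tau_d$ and the other $x_i$ do not, where $1\leq r\leq n$.

Embed $K_0(\tau_1,\dots,\tau_{d-1})$ in $\CC$, so that $K\subset\CC(t)$. Write $f=(x-t)h$. Let $T$ consist of $\tau_1,\dots,\tau_{d-1}$, together with $\infty$ if $d$ is odd. Then $T$ is a very general set of $2g+1$ points, and $\divi h=T-(2g+1)\infty$. Let $D$ be the contact divisor of $x_1,\dots,x_r$ with $T$, let $S$ be its support, and let $E$ be the total degree of $x_1,\dots,x_r$.

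No $x_i$ equals $t$, because the product is nonzero. We can therefore write
\[
\divi(x_i-t)=G_i-x_i^*\infty-\infty,
\]
where $G_i$ is effective of degree $\deg x_i+1$. For $i>r$ we read $x_i^*\infty=0$ and $\deg x_i=0$. It follows that
\[
\divi\prod_{i=1}^nf(x_i)=D+\sum_{i=1}^nG_i-(2g+2)\sum_{i=1}^rx_i^*\infty-n\cdot\infty .
\]
This divisor is even. Hence $D$ has an odd coefficient at no more than $E+n+1$ points, and
\[
2\,\#S\leq\deg D+E+n+1=(2g+2)E+n+1 .
\]
On the other hand, Proposition~\ref{prop:bound} gives $\#S\geq(2g-r)E+2$. Together these yield
\[
(g-1-r)E\leq\frac{n-3}2 .
\]
But $E\geq r$ and $1\leq r\leq g-2$, so the left side is at least $r(g-1-r)\geq g-2\geq n$. This is a contradiction.

The last assertion follows from the case $n=3$ if the three coordinates are distinct, and from the case $n=1$ otherwise.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Chen}
X.~Chen, \emph{On algebraic hyperbolicity of log varieties}, Commun. Contemp. Math. \textbf{6} (2004), 513--559.

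\bibitem{Clemens}
H.~Clemens, \emph{Curves on generic hypersurfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 629--636.

\bibitem{CP}
A.~Collino and G.~P. Pirola, \emph{The Griffiths infinitesimal invariant for a curve in its Jacobian}, Duke Math. J. \textbf{78} (1995), 59--88.

\bibitem{CL}
J.-M. Couveignes and R.~Lercier, \emph{The geometry of some parameterizations and encodings}, Adv. Math. Commun. \textbf{8} (2014); arXiv:1310.1013.

\bibitem{DJR}
J.~Diller, L.~Ji, and E.~Riedl, \emph{Nonexistence of degree two rational multisections of conic bundles over the plane}, arXiv preprint, 2026.

\bibitem{Ein}
L.~Ein, \emph{Subvarieties of generic complete intersections}, Invent. Math. \textbf{94} (1988), 163--169.

\bibitem{RFC}
A.~Faz-Hern\'andez, S.~Scott, N.~Sullivan, R.~S. Wahby, and C.~A. Wood, \emph{Hashing to elliptic curves}, RFC 9380, 2023.

\bibitem{FT}
P.-A. Fouque and M.~Tibouchi, \emph{Deterministic encoding and hashing to odd hyperelliptic curves}, Pairing 2010, Lecture Notes in Comput. Sci. 6487, Springer, 2010.

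\bibitem{KLR}
J.-G. Kammerer, R.~Lercier, and G.~Renault, \emph{Encoding points on hyperelliptic curves over finite fields in deterministic polynomial time}, Pairing 2010, Lecture Notes in Comput. Sci. 6487, Springer, 2010; arXiv:1005.1454.

\bibitem{LM}
R.~Lazarsfeld and O.~Martin, \emph{Measures of association between algebraic varieties, II: self-correspondences}, \'Epijournal G\'eom. Alg\'ebrique, special volume in honour of C.~Voisin (2023), Article 10; arXiv:2302.14198.

\bibitem{LN}
R.~Lidl and H.~Niederreiter, \emph{Finite fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem{Manin}
Yu.~I. Manin, \emph{Rational points on algebraic curves over function fields}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{27} (1963), 1395--1440.

\bibitem{PR}
G.~Pacienza and E.~Rousseau, \emph{On the logarithmic Kobayashi conjecture}, J. Reine Angew. Math. \textbf{611} (2007), 221--235.

\bibitem{RR}
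X.~Roulleau and E.~Rousseau, \emph{On the hyperbolicity of surfaces of general type with small $c_1^2$}, J. Lond. Math. Soc. (2) \textbf{87} (2013), 453--477.

\bibitem{SW}
A.~Shallue and C.~E. van de Woestijne, \emph{Construction of rational points on elliptic curves over finite fields}, Algorithmic Number Theory (ANTS VII), Lecture Notes in Comput. Sci. 4076, Springer, 2006, 510--524.

\bibitem{Skalba}
M.~Ska{\l}ba, \emph{Points on elliptic curves over finite fields}, Acta Arith. \textbf{117} (2005), 293--301.

\bibitem{Ulas}
M.~Ulas, \emph{Rational points on certain hyperelliptic curves over finite fields}, Bull. Pol. Acad. Sci. Math. \textbf{55} (2007), 97--104; arXiv:0706.1448.

\bibitem{Voisin}
C.~Voisin, \emph{On a conjecture of Clemens on rational curves on hypersurfaces}, J. Differential Geom. \textbf{44} (1996), 200--213.

\end{thebibliography}

\end{document}
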